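\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak c}
\newcommand{\To}{\longrightarrow}

\title[A space that is not a quotient of an injective space]{A Dedekind $\sigma$-complete space $C(K)$ that is not a quotient of any injective Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give, in ZFC, a basically disconnected compact space $K$ such that $C(K)$ is not isomorphic to a quotient of any injective Banach space. In particular, $K$ does not embed in any extremally disconnected space, and its clopen sets form a $\sigma$-complete Boolean algebra which is not a quotient of a complete one. The existence of such an algebra was known to be consistent, by a theorem of Dow and Vermeer.

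The example is the algebra of Baire subsets of a large Cantor cube. The proof adapts to it the method of symmetry that Avil\'es and Koszmider developed for tightly $\sigma$-filtered Boolean algebras.
\end{abstract}

\maketitle

\section{Introduction}

A space is extremally disconnected if its open sets have open closures, and basically disconnected if this holds for its cozero sets. The compact spaces in these two classes are the Stone spaces of the complete and of the $\sigma$-complete Boolean algebras. Neither class is stable under passing to closed subspaces, and it is an old problem to describe the compact spaces that embed in them. In algebraic terms, one compares the following properties of a Boolean algebra $\mathfrak B$:
\begin{enumerate}
\item $\mathfrak B$ is a quotient of a complete Boolean algebra.
\item $\mathfrak B$ is a quotient of a $\sigma$-complete Boolean algebra.
\item $\mathfrak B$ has the countable separation property, that is, its Stone space is an $F$-space.
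\end{enumerate}

The implications $1\Rightarrow2\Rightarrow3$ are elementary. Louveau \cite{Louveau} proved that under the Continuum Hypothesis every algebra of size at most $\cc$ with property 3 is a quotient of $\mathcal P(\omega)$. Van Douwen and van Mill \cite{vDvM} showed that $3\Rightarrow2$ fails for an algebra of size $\cc$ under Martin's Axiom and $\cc=\aleph_2$. The implication $2\Rightarrow1$ amounts to the question whether every basically disconnected compact space embeds in an extremally disconnected one. Dow and Vermeer \cite{DV} obtained a consistent counterexample: in Shelah's model from \cite{Shelah}, the algebra of Borel subsets of the unit interval is not a quotient of a complete algebra. The problem of finding an example in ZFC is recorded in \cite{HM}, and to our knowledge it has remained open.

There is a parallel question for Banach spaces. A Banach space is injective if it is complemented in every Banach space that contains it. The space $C(K)$ is injective when $K$ is extremally disconnected, so property 1 implies that the space of continuous functions on the Stone space of $\mathfrak B$ is a quotient of an injective space. Property 3 makes this space $1$-separably injective \cite{book}. Under Martin's Axiom and $\cc>\aleph_1$, Avil\'es and Koszmider \cite{AK} found an infinite compact $F$-space $K$ such that $C(K)$ contains no copy of $\ell_\infty$. By a theorem of Rosenthal \cite{Ros70}, that space is not a quotient of an injective one. This obstruction is of no use for infinite basically disconnected $K$, since then $C(K)$ always contains $\ell_\infty$.

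We prove that $2\Rightarrow1$ fails in ZFC, and that it fails already at the level of Banach spaces: there is a basically disconnected compact space $\mathfrak K$ such that no bounded operator maps an injective Banach space onto $C(\mathfrak K)$ (Corollary~\ref{main}). It is the Stone space of the algebra of Baire subsets of $2^I$, where $|I|\geq\cc^{+\omega}$, the $\omega$-th successor of the continuum. By Louveau's theorem, ZFC cannot provide an example of weight $\cc$. We have not tried to minimize the size of $I$.

The method comes from \cite{AK}. There, each element of the algebra depends on countably many indices. A large family of elements can therefore be thinned out until its members play interchangeable roles, and this is incompatible with their being linearly ordered. For operators, the contradiction is obtained by using a number of members that is large compared with the norms involved. We follow the same plan. An operator from $\ell_\infty(\Gamma)$ onto $C(\mathfrak K)$ gives a bounded family of measures on $\Gamma$. To each of $N$ countable blocks of coordinates we attach a function from $\Gamma$ to $\omega\cup\{\infty\}$. If the blocks are in symmetric position, then for one of the measures \emph{each} of these functions is strictly below all the others on a set whose measure is bounded from below independently of $N$. These sets are disjoint, which is impossible for large $N$.

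Some other ingredients have earlier sources. The blocks are chosen in the manner of Kuratowski's free set theorem \cite{Kur}. A combinatorial argument of related type underlies Geschke's theorem that large complete algebras are not tightly $\sigma$-filtered \cite{Geschke}; see \cite{AR} for recent work on quotients of such filtered algebras. Lemma~\ref{decode} is a version of Rosenthal's construction in \cite{Ros72}. Lemma~\ref{category} elaborates on the fact that a finitely additive probability on $\omega$ that vanishes on points does not have the Baire property, cf.~\cite{Chr}.

\section{Baire functions and kernels}

For a set $I$, let $\mathfrak B(I)$ be the $\sigma$-algebra of subsets of $2^I$ generated by the clopen sets, and let $\mathfrak K(I)$ be its Stone space. We identify $C(\mathfrak K(I))$ with the Banach space $B(I)$ of bounded $\mathfrak B(I)$-measurable real functions on $2^I$. A set $S\subset I$ is a \emph{support} of $f\in B(I)$ if $f(x)$ depends only on $x|_S$. Every $f\in B(I)$ has a countable support. The composition of $f$ with a continuous map from a compact metrizable space into $2^I$ is a Borel function.

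We view the elements of $\ell_\infty(\Gamma)^*$ both as finitely additive measures on $\Gamma$ and as Radon measures on $\beta\Gamma$. We write $\nu(z)$ for $z\in\ell_\infty(\Gamma)$ and $\nu(U)$ for $U\subset\Gamma$.

\begin{defn}
Let $\delta>0$. A $\delta$-kernel on $2^I$ is a family $(\nu_x)_{x\in2^I}$ of positive elements of the unit ball of some $\ell_\infty(\Gamma)^*$ such that:
\begin{enumerate}
\item for every $z\in\ell_\infty(\Gamma)$, the function $x\mapsto\nu_x(z)$ belongs to $B(I)$;
\item for every $i\in I$ there is $z_i$ in the unit ball of $\ell_\infty(\Gamma)$ with $\nu_x(z_i)\geq\delta$ whenever $x(i)=1$, and $\nu_x(z_i)\leq-\delta$ whenever $x(i)=0$.
\end{enumerate}
\end{defn}

An arbitrary operator gives signed measures. We can make them positive at the cost of fixing countably many coordinates.

\begin{lem}\label{positive}
Suppose that $I$ is uncountable and that some bounded operator from an injective Banach space into $B(I)$ has $C(2^I)$ in its range. Then there are a countable set $S\subset I$, a number $\delta>0$ and a $\delta$-kernel on $2^{I\setminus S}$.
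\end{lem}

\begin{proof}
An injective space is complemented in some $\ell_\infty(\Gamma)$, so we have a norm one operator $Q:\ell_\infty(\Gamma)\To B(I)$ whose range contains $C(2^I)$. Put $\mu_x(z)=(Qz)(x)$. The open mapping theorem, applied to the restriction of $Q$ to $Q^{-1}(C(2^I))$, gives $\delta>0$ and elements $w_i$ of the unit ball such that
$$\mu_x(w_i)=2\delta\,(2x(i)-1)\qquad(i\in I,\ x\in2^I).$$

We define partial functions $\emptyset=\xi_0\subset\xi_1\subset\cdots$ from $I$ to $2$, with countable domains. Given $\xi_k$, choose $x_k\supset\xi_k$ and $\theta_k$ in the unit ball of $\ell_\infty(\Gamma)$ with
$$\mu_{x_k}(\theta_k)\geq\sup\{\|\mu_x\|:x\supset\xi_k\}-2^{-k}.$$
Let $\xi_{k+1}$ be the restriction of $x_k$ to a countable set that contains the domain of $\xi_k$ and a support of $Q\theta_k$. Let $\xi=\bigcup_k\xi_k$, and let $S$ be its domain.

If $x\supset\xi$, then $\mu_x(\theta_k)=\mu_{x_k}(\theta_k)\geq\|\mu_x\|-2^{-k}$ for every $k$. Write $\mu_x=\sigma|\mu_x|$, with $\sigma:\beta\Gamma\To\{-1,1\}$ Borel. Then
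$$\int|\sigma-\theta_k|\,d|\mu_x|=\int(1-\sigma\theta_k)\,d|\mu_x|\leq2^{-k}.$$
Hence, for $\|z\|\leq1$,
$$\bigl|\,|\mu_x|(z)-\mu_x(\theta_kz)\bigr|\leq2^{-k}\qquad\text{and}\qquad\bigl|\,|\mu_x|(\theta_kz)-\mu_x(z)\bigr|\leq2^{-k}.$$
For $y\in2^{I\setminus S}$ put $\nu_y=|\mu_{\xi\cup y}|$. By the first inequality, $y\mapsto\nu_y(z)$ is a uniform limit of members of $B(I\setminus S)$. By the second one, if we fix $k$ with $2^{-k}\leq\delta$, the elements $z_i=\theta_kw_i$ satisfy condition (2) of the definition.
\end{proof}

\section{A $\Delta$-system of measures}

In this section we show that, on a suitable Cantor set of points $x$, a definite part of the measure $\nu_x$ determines $x$. We start with a $\Delta$-system lemma of a standard kind.

\begin{lem}\label{Delta}
Let $\{\nu_\alpha:\alpha<\omega_1\}$ be finite positive Radon measures on a compact metrizable space $L$, and let $\eta>0$. There are an uncountable set $A\subset\omega_1$, a positive measure $\mu$ and measures $0\leq\sigma_\alpha\leq\nu_\alpha$ for $\alpha\in A$, singular to each other and to $\mu$, such that $\|\nu_\alpha-\sigma_\alpha-\mu\|<\eta$.
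\end{lem}

\begin{proof}
Let $E_\alpha$ be the band of measures on $L$ generated by $\{\nu_\beta:\beta<\alpha\}$. It is the space $L_1(\lambda)$ of a single measure $\lambda$ on $L$, so it is norm separable. For limit $\alpha$, the union of the earlier bands is dense in $E_\alpha$. Write $\nu_\alpha=\rho_\alpha+\sigma_\alpha$, where $\rho_\alpha\in E_\alpha$ and $\sigma_\alpha$ is singular to $E_\alpha$. As $\sigma_\alpha\in E_{\alpha+1}$, the measures $\sigma_\alpha$ are pairwise singular.

For each limit $\alpha$ there is $\zeta<\alpha$ such that $\rho_\alpha$ is within $\eta/2$ of a positive element of $E_\zeta$. By the pressing down lemma, the same $\zeta$ works for uncountably many $\alpha$. Since $E_\zeta$ is separable, one positive $\mu\in E_\zeta$ is at distance less than $\eta$ from $\rho_\alpha$ for uncountably many $\alpha>\zeta$.
\end{proof}

From now on $X=\{-1,0,1\}^\omega$. For $J\subset I$ we identify $2^J$ with the set of points of $2^I$ that vanish outside $J$.

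\begin{lem}\label{decode}
Let $(\nu_x)$ be a $\delta$-kernel on $2^I$, let $J\subset I$ be countably infinite, and let $\varepsilon>0$. There are a continuous map $e:X\To2^J$, a set $U\subset\Gamma$ and a function $\varphi:U\To X$ such that, for all $t\in X$ and $n\in\omega$,
\begin{enumerate}
\item $\nu_{e(t)}(U)\geq\delta/2$,
\item $\nu_{e(t)}\bigl(\{\gamma\in U:\varphi(\gamma)|_n\neq t|_n\}\bigr)\leq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=\min\{\varepsilon/3,\delta/4\}$. Take a countable algebra $\mathcal A$ of subsets of $\Gamma$ such that every $z_i$, $i\in J$, is a uniform limit of $\mathcal A$-simple functions. We identify $\mathcal A$ with the clopen algebra of its Stone space $L$, and we regard the restriction of $\nu_x$ to $\mathcal A$ as a measure on $L$. For different $x,x'\in2^J$ these measures are at distance at least $2\delta$. By Lusin's theorem, there is an uncountable compact set $P\subset2^J$ on which all the functions $x\mapsto\nu_x(V)$, $V\in\mathcal A$, are continuous.

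Lemma~\ref{Delta} gives an uncountable set $Y\subset P$ and measures $\mu$ and $\sigma_x$, $x\in Y$, as in its statement. For different $x,x'\in Y$ we have $2\delta\leq\|\sigma_x\|+\|\sigma_{x'}\|+2\eta$. After removing at most one point, $\|\sigma_x\|\geq\delta-\eta$ for all $x\in Y$. Since $\sigma_x$ is singular to $\mu$, there is $U\in\mathcal A$ with $\mu(U)<\eta$ and $\sigma_x(L\setminus U)<\eta$. By shrinking $Y$, we may assume that the same $U$ works for all $x\in Y$.

Fix a metric on $2^J$ of diameter at most $1$. Starting from $U_\emptyset=U$ and $Y_\emptyset=Y$, we define $U_s\in\mathcal A$ and uncountable sets $Y_s$, for $s\in\{-1,0,1\}^{<\omega}$, so that:
\begin{itemize}
\item $U_s$ is the disjoint union of the three sets $U_{s^\frown b}$, and $Y_{s^\frown b}\subset Y_s$;
\item $Y_s$ has diameter at most $2^{-|s|}$;
\item $\sigma_x(L\setminus U_s)<\eta$ for all $x\in Y_s$.
\end{itemize}
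Suppose that $U_s$ and $Y_s$ are given. The map $x\mapsto(x,(\sigma_x(V))_{V\in\mathcal A})$ sends $Y_s$ onto an uncountable separable metrizable space. Choose different $x_{-1},x_0,x_1\in Y_s$ whose images are condensation points of that space. The three measures $\sigma_{x_b}$ are pairwise singular, so we can split $U_s$ into sets $U_{s^\frown b}\in\mathcal A$ with $\sigma_{x_b}(L\setminus U_{s^\frown b})<\eta$. This strict inequality is also satisfied by uncountably many $x\in Y_s$ in any neighborhood of $x_b$, and this provides $Y_{s^\frown b}$.

Let $e(t)$ be the only point of $\bigcap_n\overline{Y_{t|_n}}\subset P$. The map $e$ is continuous. For $\gamma\in U$, let $\varphi(\gamma)$ be the only $t$ such that $\gamma\in U_{t|_n}$ for all $n$. If $x\in Y_s$, then
$$\nu_x(U)\geq\sigma_x(U)\geq\delta-2\eta\geq\delta/2,$$
$$\nu_x(U\setminus U_s)\leq\sigma_x(L\setminus U_s)+\mu(U)+\eta\leq\varepsilon.$$
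By continuity on $P$, the bounds for $\nu_x(U)$ and $\nu_x(U\setminus U_s)$ hold on the closure of $Y_s$. This gives (1) and (2).
\end{proof}

\section{Blocks of coordinates}

We will use Hajnal's free set theorem \cite{Hajnal}: if $\lambda<|A|$ are infinite cardinals and $\Psi(\alpha)$ is a set of size less than $\lambda$ for each $\alpha\in A$, then there is $A'\subset A$ with $|A'|=|A|$ such that $\beta\notin\Psi(\alpha)$ for all different $\alpha,\beta\in A'$. The next lemma produces $N$ blocks, each of which is free over all the others.

\begin{lem}\label{free}
Let $N\geq2$ and $|A|=\cc^{+2N}$. Suppose that a countable set $\Phi_p(\alpha,(u^q)_{q\neq p})\subset A$ is given for every $p\in\{1,\ldots,N\}$, every $\alpha\in A$ and every choice of sequences $u^q\in A^\omega$, $q\in\{1,\ldots,N\}\setminus\{p\}$. Then there are injective sequences $u^1,\ldots,u^N\in A^\omega$ with disjoint ranges such that
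$$u^p_{i'}\notin\Phi_p\bigl(u^p_i,(u^q)_{q\neq p}\bigr)\qquad\text{for all $p$ and all }i\neq i'.$$
\end{lem}

\begin{proof}
Take disjoint sets $A_p\subset A$ with $|A_p|=\cc^{+2p}$. We choose $u^p\in A_p^\omega$ for $p=N,N-1,\ldots,1$, in this order. Suppose that $u^q$ has been chosen for all $q>p$. For $\alpha\in A_p$, let $\Psi(\alpha)$ be the union of the sets $\Phi_p(\alpha,(u^q)_{q\neq p})$ over all possible choices of $u^q\in A_q^\omega$ for $q<p$. Hausdorff's formula gives $(\cc^{+k})^{\aleph_0}=\cc^{+k}$ for finite $k$, so $|\Psi(\alpha)|\leq\cc^{+(2p-2)}$. By Hajnal's theorem, $A_p$ has an infinite subset that is free for $\Psi$. Let $u^p$ be any injective sequence in it.
\end{proof}

Now we describe the values that will be placed on a block. For $k\in\omega$ and $b\in\{-1,1\}$, let $g_{k,b}\in X$ be equal to $0$ before $k$ and to $b$ from $k$ on. These sequences, together with the zero sequence, form a compact set, whose members we call \emph{backgrounds}. If a background has a nonzero value at some place, it keeps this value at all later places.

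Fix $M\geq3$. Let $C_M$ be the set of all $(t_1,\ldots,t_M)\in X^M$ for which there is a background $g$ such that, for every $n$, the equality $t_i(n)=g(n)$ holds for all but at most one $i$. The set $C_M$ is compact, and $g$ is determined by the tuple, since $g(n)$ is the majority value. Split $\omega$ into consecutive intervals $G_0,G_1,\ldots$ of length $M$, and put
$$C=\{t\in X^\omega:(t_i)_{i\in G_j}\in C_M\text{ for all }j\}.$$
Thus $C$ is a copy of the countable power of $C_M$.

\begin{lem}\label{category}
Let $f_i:X\To\mathbb R$, $i\in\omega$, be Borel functions. For comeager many $t\in C$ there is $j$ such that $(t_i)_{i\in G_j}$ has a nonzero background $g_{k,b}$ and
$$b\sum_{i\in G_j}f_i(t_i)\leq1.$$\end{lem}

\begin{proof}
It is enough to find, for each $j$, a nonempty open set $O_j\subset C_M$ such that comeager many tuples in $O_j$ have the stated property for this $j$. Indeed, the set of those $t\in C$ with $(t_i)_{i\in G_j}\in O_j$ for some $j$ is open and dense.

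Fix $j$ and rename the functions in $G_j$ as $f_1,\ldots,f_M$. Each coordinate projection $C_M\To X$ is open, because after any given place one coordinate can be continued arbitrarily while the others follow the background. So preimages of meager sets under these projections are meager.

We build finite sequences $s_1,\ldots,s_M$ of a common length in $M$ steps, starting with empty ones. At step $i$, we use the Baire property of $f_i$ to extend $s_i$ in such a way that, for some real number $r_i$, we have $|f_i-r_i|\leq1/M$ on comeager many extensions of $s_i$ in $X$. We then append zeros to the other sequences to make the lengths equal. Let $k$ be the final length. At each place below $k$, at most one of the sequences is nonzero.

Choose $b\in\{-1,1\}$ with $b\sum_ir_i\leq0$, and let $O_j$ consist of the tuples in $C_M$ such that $t_i$ extends $s_i{}^\frown b$ for all $i$. This set is open and nonempty, and all its members have background $g_{k,b}$. For comeager many of them, $|f_i(t_i)-r_i|\leq1/M$ for all $i$, and therefore $b\sum_if_i(t_i)\leq1$.
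\end{proof}

\section{Symmetry in $C(\mathfrak K(I))$}

\begin{thm}\label{nokernel}
If $|I|\geq\cc^{+\omega}$, then there is no $\delta$-kernel on $2^I$ for any $\delta>0$.
\end{thm}

\begin{proof}
Suppose that $(\nu_x)$ is one. Note that $\delta\leq1$. Fix integers $N>8/\delta$ and $M\geq40/\delta$, and let $C$ be the corresponding set from the previous section. Put $\varepsilon_i=2^{-i}\delta/(32N)$, so that $N\sum_{i\in\omega}\varepsilon_i=\delta/16$. Fix also a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and write $t(\infty)=\lim_{\mathcal U}t(n)$ for $t\in X$.

\medskip
\emph{Step 1: the choice of the blocks.} Take pairwise disjoint countably infinite sets $J_\alpha\subset I$, for $\alpha$ in a set $A$ of size $\cc^{+2N}$. Let $e_{\alpha,i}$, $U_{\alpha,i}$ and $\varphi_{\alpha,i}$ be given by Lemma~\ref{decode} for $J_\alpha$ and $\varepsilon_i$. For a fixed $\alpha$, only countably many sets $V\subset\Gamma$ occur in conditions (1) and (2) of that lemma, as $i$, $t$ and $n$ vary. Let $S_\alpha$ be a common countable support of the functions $x\mapsto\nu_x(V)$ for these sets. By Hajnal's theorem we may assume that
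\begin{equation}\label{unary}
S_\alpha\cap J_\beta=\emptyset\qquad\text{for different }\alpha,\beta\in A.
\end{equation}

For $u\in A^\omega$ and $\gamma\in\Gamma$, let $d_u(\gamma)\in\omega\cup\{\infty\}$ be the supremum of those $n$ for which there is $t\in C$ such that
\begin{equation}\label{consistent}
\varphi_{u_i,i}(\gamma)(l)=t_i(l)\qquad\text{whenever }i,l\leq n\text{ and }\gamma\in U_{u_i,i}.
\end{equation}
The number $n=0$ always has this property, and the property passes from $n$ to smaller numbers. For a function $m:\Gamma\To\omega\cup\{\infty\}$, define $z_{\alpha,i,m}\in\ell_\infty(\Gamma)$ by
$$z_{\alpha,i,m}(\gamma)=\begin{cases}\varphi_{\alpha,i}(\gamma)(m(\gamma))&\text{if }\gamma\in U_{\alpha,i},\\0&\text{otherwise.}\end{cases}$$
Given $p$, $\alpha$ and $(u^q)_{q\neq p}$, put $m=\min_{q\neq p}d_{u^q}$ and choose a common countable support of the functions $x\mapsto\nu_x(z_{\alpha,i,m})$, $i\in\omega$. Let $\Phi_p(\alpha,(u^q)_{q\neq p})$ be the set of all $\beta\in A$ such that $J_\beta$ meets this support. It is countable, so Lemma~\ref{free} provides sequences $u^1,\ldots,u^N$.

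We write $e^p_i$, $U^p_i$ and $\varphi^p_i$ for the objects with index $(u^p_i,i)$, and
$$d_p=d_{u^p},\qquad m_p=\min_{q\neq p}d_q,\qquad z^p_i=z_{u^p_i,i,m_p}.$$
The sets
$$D_p=\{\gamma\in\Gamma:d_p(\gamma)<m_p(\gamma)\},\qquad p=1,\ldots,N,$$
are pairwise disjoint. We shall find a point $x$ such that $\nu_x(D_p)\geq\delta/8$ for every $p$. This will contradict $\|\nu_x\|\leq1$.

\medskip
\emph{Step 2: the choice of the point.} For $\mathbf t=(t^1,\ldots,t^N)\in(X^\omega)^N$, let $x(\mathbf t)\in2^I$ agree with $e^p_i(t^p_i)$ on $J_{u^p_i}$, for all $p$ and $i$, and vanish elsewhere. This is a continuous function of $\mathbf t$, so the functions
$$f^p_i(\mathbf t)=\nu_{x(\mathbf t)}(z^p_i)$$
are Borel. By the choice of the blocks, $f^p_i$ does not depend on the variables $t^p_{i'}$ with $i'\neq i$.

Let $R_p$ be the Borel set of all $\mathbf t\in C^N$ for which there is $j$ such that $(t^p_i)_{i\in G_j}$ has a nonzero background $g_{k,b}$ and
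\begin{equation}\label{small}
b\sum_{i\in G_j}f^p_i(\mathbf t)\leq1.
\end{equation}
If we fix $t^q$ for all $q\neq p$, then each $f^p_i$ becomes a Borel function of $t^p_i$ alone. By Lemma~\ref{category}, the corresponding section of $R_p$ is comeager in $C$. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris}, $R_p$ is comeager in $C^N$. This holds for every $p$, so we can fix $\mathbf t\in R_1\cap\cdots\cap R_N$. Put $\nu=\nu_{x(\mathbf t)}$.

By \eqref{unary}, the point $x(\mathbf t)$ agrees with $e^p_i(t^p_i)$ on $S_{u^p_i}$. Therefore, for all $p$, $i$ and $n$,
\begin{equation}\label{mass}
\nu(U^p_i)\geq\delta/2,\qquad\nu\bigl(\{\gamma\in U^p_i:\varphi^p_i(\gamma)|_n\neq t^p_i|_n\}\bigr)\leq\varepsilon_i.
\end{equation}

\medskip
\emph{Step 3: the measure of $D_p$.} Fix $p$. Let $G=G_j$ and $g_{k,b}$ witness that $\mathbf t\in R_p$, and take $n_0\geq\max(G\cup\{k\})$. Let $W$ be the set of all $\gamma\in\Gamma$ such that, for some $q\leq N$ and some $i,l\leq n_0$, we have $\gamma\in U^q_i$ and $\varphi^q_i(\gamma)(l)\neq t^q_i(l)$. By \eqref{mass} and finite additivity, $\nu(W)\leq\delta/16$. If $\gamma\notin W$, then $t^q$ witnesses that $d_q(\gamma)\geq n_0$, for each $q$. Hence
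\begin{equation}\label{between}
n_0\leq m_p(\gamma)\leq d_p(\gamma)\qquad\text{for }\gamma\notin W\cup D_p.
\end{equation}

We claim that
\begin{equation}\label{pointwise}
b\sum_{i\in G}z^p_i(\gamma)\geq\sum_{i\in G}1_{U^p_i}(\gamma)-4\qquad\text{for }\gamma\notin W\cup D_p.
\end{equation}
Let $H=\{i\in G:\gamma\in U^p_i\}$. If $|H|\leq2$, the left side is at least $-|H|\geq|H|-4$. So suppose that $|H|\geq3$, and let $n$ be any integer with $n_0\leq n\leq d_p(\gamma)$. Take $t\in C$ as in \eqref{consistent} for $u^p$ and $n$, and let $g$ be the background of $(t_i)_{i\in G}$. As $\gamma\notin W$,
$$t_i(k)=\varphi^p_i(\gamma)(k)=t^p_i(k)\qquad\text{for all }i\in H.$$
At most one $i\in H$ has $t_i(k)\neq g(k)$, and at most one has $t^p_i(k)\neq b$. Since $|H|\geq3$, it follows that $g(k)=b$, and so $g(n)=b$. Thus $\varphi^p_i(\gamma)(n)=t_i(n)=b$ for all but at most one $i\in H$, and
$$b\sum_{i\in H}\varphi^p_i(\gamma)(n)\geq|H|-2.$$
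If $m_p(\gamma)$ is finite, then \eqref{between} allows us to take $n=m_p(\gamma)$. If it is infinite, the last inequality holds for all $n\geq n_0$, and we take the limit along $\mathcal U$. This proves \eqref{pointwise}.

At every point of $\Gamma$ we have $b\sum_{i\in G}z^p_i\geq\sum_{i\in G}1_{U^p_i}-2M$. Together with \eqref{pointwise}, this gives
$$b\sum_{i\in G}z^p_i\geq\sum_{i\in G}1_{U^p_i}-4-2M\cdot1_{W\cup D_p}.$$
We integrate with respect to $\nu$, which is positive and has norm at most $1$. By \eqref{small} and \eqref{mass},
$$1\geq\frac{M\delta}2-4-2M\,\nu(W\cup D_p).$$
Therefore
$$\nu(D_p)\geq\frac\delta4-\frac5{2M}-\nu(W)\geq\frac\delta4-\frac\delta{16}-\frac\delta{16}=\frac\delta8.$$
This is true for each of the $N$ disjoint sets $D_p$. So $\|\nu\|\geq N\delta/8>1$, a contradiction.
\end{proof}

Removing a countable subset does not change the cardinality of $I$, so Lemma~\ref{positive} and Theorem~\ref{nokernel} yield the following.

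\begin{thm}\label{range}
Let $|I|\geq\cc^{+\omega}$. No bounded operator from an injective Banach space into $B(I)$ has $C(2^I)$ in its range. In particular, no closed subspace of $B(I)$ that contains $C(2^I)$ is isomorphic to a quotient of an injective Banach space.
\end{thm}

\begin{cor}\label{main}
Let $|I|\geq\cc^{+\omega}$. The compact space $\mathfrak K=\mathfrak K(I)$ is basically disconnected, and:
\begin{enumerate}
\item the Dedekind $\sigma$-complete space $C(\mathfrak K)$ is not isomorphic to a quotient of any injective Banach space;
\item $\mathfrak K$ does not embed in any extremally disconnected Tychonoff space;
\item the $\sigma$-complete Boolean algebra $\mathfrak B(I)$ is not a homomorphic image of any complete Boolean algebra.
\end{enumerate}
\end{cor}

\begin{proof}
The space $\mathfrak K$ is basically disconnected because $\mathfrak B(I)$ is $\sigma$-complete. Statement (1) is Theorem~\ref{range} for $B(I)$ itself. If $\mathfrak K$ were a subspace of an extremally disconnected space $E$, it would be a closed subspace of $\beta E$, which is again extremally disconnected. By Tietze's theorem, restriction would map the injective space $C(\beta E)$ onto $C(\mathfrak K)$, against (1). Statement (3) follows from (2) by Stone duality.
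\end{proof}

\end{document}
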